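\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\Integers}{\mathbb{Z}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\PP}{\mathbf{P}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short derivation of the growth exponent for\\
two-dimensional loop-erased random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Masson showed that for every irreducible bounded symmetric random walk on a
lattice in $\Reals^2$, the loop-erasure of the walk stopped at distance $n$ has
$n^{5/4+o(1)}$ steps on average. We prove this, in the same generality, from a
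signed form of Fomin's identity and the monotonicity of spanning trees under
contraction. Neither Schramm--Loewner evolution nor a separation lemma is used.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Run a random walk from the origin of a lattice until it leaves the disk of
radius $n$, and erase its loops in the order in which they are formed. What
remains is the loop-erased random walk (LERW) of Lawler \cite{Law80}, which is
also a branch of the wired uniform spanning tree \cite{Wil96}. We write $\Gr(n)$
for its expected number of steps. Our purpose is to give a short proof of the
following theorem.

\begin{thm}[Kenyon \cite{Ken00}, Masson \cite{Mas09}] \label{growth}
Let $\Lambda$ be a discrete subgroup of $\Reals^2$ of rank two, and let $p$ be a
symmetric probability distribution whose support is finite and generates
$\Lambda$. For the random walk with step distribution $p$,
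$$ \lim_{n \to \infty} \frac{\log \Gr(n)}{\log n} = \frac54. $$
\end{thm}

Kenyon found the exponent for simple random walk on $\Integers^2$ by counting
domino tilings. The general statement is Masson's, and his is the only earlier
proof of it that we know. It starts from the convergence of LERW to SLE$_2$
\cite{LSW04} and an intersection exponent for SLE$_2$ \cite{LSW01}. To carry
that exponent back to the lattice, it develops estimates for conditioned walks,
an approximate independence of the two ends of a LERW, and two separation
lemmas.

For simple random walk on $\Integers^2$ there is a more direct route. Lawler
\cite{Law14} showed without SLE that a LERW crossing a square of side $n$ uses
the central edge with probability comparable to $n^{-3/4}$, and Bene\v{s}, Lawler
and Viklund \cite{BLV16} obtained asymptotics in general domains. Following an
idea of Kenyon \cite{Ken00} (see also \cite{KW15}), these papers give a walk a
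factor $-1$ for each turn around a point, and then account for the loops of odd
winding number. Their identities need a planar graph, where the sign of a
self-avoiding path is determined by topology. For general $p$ the edges cross,
and the identities fail.

We take the signs and the odd loops from \cite{Law14}, and their combination
with Fomin's identity \cite{Fom01} from \cite{BLV16}. Signed Fomin determinants
in an annulus appear, for planar graphs, in \cite{AO19, BLLP25}. Comparison of
boundary conditions was applied to spanning tree crossings of annuli in
\cite{ABNW99}, and working one annulus at a time is also Masson's strategy. What
we add is a way to use these tools when the signs cannot be controlled exactly.
The lower bound turns out to need no control of the signs. The upper bound needs
it only in one large annulus, because of a spanning tree inequality (Proposition
\ref{recursion}). At no point do we glue paths together or take a scaling limit
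of the LERW.

\subsection{Outline of the proof of Theorem \ref{growth}}

A LERW that uses a given edge consists of that edge and two disjoint arms, one
going to the origin and one to the boundary. We must therefore show that two
arms reaching distance $n$ have weight $n^{-3/4+o(1)}$. With a sign change
around a point $z$, Fomin's identity writes a signed count of such pairs as a
$2 \times 2$ determinant of signed harmonic functions. These behave like
$\sqrt{(x-z)/n}$, so the determinant has order $n^{-1}$. The signs also change
the weights of the erased loops. Odd loops have measure about $\frac18 \log n$,
and undoing this change gives a factor $n^{1/4}$. Thus $\frac34 = 1 - \frac14$,
as in \cite{Law14}.

For the lower bound, we use that a signed count is at most the unsigned count.
We bound the determinant from below by inserting two explicit functions into
Green's identity. The arms start at distance $n^\delta$ from $z$, where the
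discretization errors do not matter.

For the upper bound, let $Z(M,n)$ be the weight of two disjoint arms crossing
the annulus with radii $M = n^{9/10}$ and $n$. Such arms rarely pass close to
each other without meeting, so the planar rule for the signs holds up to a small
error. This gives $Z(M,n) \leq (M/n)^{3/4+o(1)}$. Next let $E(n)$ be the
probability that two points near the origin have disjoint branches in the
spanning tree wired at radius $n$. We show that
$$ E(n) \leq C (\log n)^2 \, Z(M,n) \, E(M/2). $$
The logarithms do not affect exponents, and $E(n) \leq n^{-3/4+o(1)}$ follows.

\subsection{Structure of the paper}

Section \ref{prelim} fixes notation and states the results that we quote.
Section \ref{signed} treats signed harmonic functions and odd loops. Section
\ref{arms} proves the two inequalities needed for the upper bound, and Section
\ref{final} completes the proof of Theorem \ref{growth}.

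\section{Definitions and background} \label{prelim}

\subsection{The random walk}

Pauses do not affect a loop-erasure, so we may replace $p$ by $(p+\delta_0)/2$
and assume that the walk $S$ is aperiodic. We then apply a linear map that makes
the covariance matrix of $p$ the identity. The unit disk becomes an open ellipse
$\Omega$ centered at $0$, and $\Gr(n)$ now refers to the walk stopped on leaving
$$ U_n = \Lambda \cap n\Omega. $$

We identify $\Reals^2$ with $\Complex$ and write
$B(x,r) = \{y \in \Lambda : \abs{y-x} < r\}$ and $B_r = B(0,r)$. Radii need not
be integers. Let $R \geq 1$ bound the length of a step, and put
$p(x,y) = p(y-x)$. An \emph{edge} is a set $\{x,y\}$ with $x \neq y$ and
$p(x,y)>0$. A \emph{walk} is a sequence $\omega = (\omega_0, \ldots, \omega_k)$,
$k \geq 0$, with positive weight $p(\omega) = \prod_j p(\omega_{j-1},\omega_j)$.
Two walks \emph{meet} if they share a vertex. We draw a walk as a curve by
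joining consecutive vertices with segments. The curves of two walks can cross
even if the walks do not meet.

Positive constants $c$ and $C$ depend only on $p$ and $\Omega$, and may vary
between occurrences. Further dependence is shown by a subscript.

\subsection{Basic facts about random walks and Brownian motion}

We use the following standard estimates. For the first three see
\cite[Chapter 2, Theorems 6.3.8 and 6.3.9, Proposition 6.4.1]{LL10}. The fourth
is the Beurling estimate \cite{Kes87, LL04}.

\begin{enumerate}
\item[(R1)] The local central limit theorem holds. In particular
$\PP^0\{S_t = x\} \leq C/t$ and $\PP^0\{S_t = 0\} \sim V/(2\pi t)$, where $V$ is
the covolume of $\Lambda$. The walk stays in a given disk of radius $r \geq 1$
for $t$ steps with probability at most $Ce^{-ct/r^2}$. Hence the Green's
functions of $B_n$ and $U_n$ are at most $C \log n$.

\item[(R2)] Let $u$ be harmonic for $S$ on $B(x,r)$, with $r$ large. If
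$\abs{u} \leq 1$ on $B(x,r+R)$, then $\abs{u(x)-u(y)} \leq C/r$ for each neighbor
$y$ of $x$. If $u \geq 0$, then $u \leq Cu(x)$ on $B(x,r/2)$.

\item[(R3)] Let $M$ be large and $n \geq 2M$. The walk started at
$x \in B_n \setminus B_M$ leaves $B_n$ before entering $B_M$ with probability
$$ h(x) = \frac{\log(\abs{x}/M) + O(1/M)}{\log(n/M)}. $$

\item[(R4)] Suppose that a walk $\eta$ has a vertex within distance $s \geq 1$
of $x$ and a vertex outside $B(x,r)$. Then $S$, started at $x$, leaves $B(x,r)$
without meeting $\eta$ with probability at most $C(s/r)^{1/2}$.
\end{enumerate}

We also need one Brownian computation. It is an integration, carried out in
\cite{GT06}, of Yor's formula \cite{Yor80} for the law of the winding number.
For $k \neq 0$, the set of points around which a standard planar Brownian bridge
of duration $1$ from $0$ to $0$ winds $k$ times has expected area
$1/(2\pi k^2)$. Summing over odd $k$,
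\begin{equation} \label{area}
\mathbf{E} \left[ \text{area of the set of points of odd winding number} \right]
= \frac{\pi}{8}.
\end{equation}

\subsection{Loop-erased random walk}

Let $D \subset \Lambda$ be finite. A \emph{$D$-walk} is a walk whose vertices,
except possibly the first and last, lie in $D$. Let $K_D(x,a)$ be the total
weight of the $D$-walks from $x$ to $a$. For $x \in D$, this is the Green's
function when $a \in D$ and the exit distribution when $a \notin D$. A
\emph{$D$-path} is a self-avoiding $D$-walk, and a \emph{pair}
$\eta = (\eta^1,\eta^2)$ consists of two $D$-paths with no common vertex in $D$.
For a pair, put $p(\eta) = p(\eta^1)p(\eta^2)$. For a path or a pair $\eta$,
define
$$ w_D(\eta) = p(\eta) \, \frac{\tau(D \setminus \eta)}{\tau(D)},
\qquad \text{where } \tau(D) = \det(I - P_D), \quad P_D = (p(x,y))_{x,y \in D}. $$

The $D$-walks whose loop-erasure is a given path $\eta$ have total weight
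$w_D(\eta)$ \cite[Chapter 9]{LL10}. For a pair we have
$w_D(\eta) = w_D(\eta^1) \, w_{D \setminus \eta^1}(\eta^2)$. So $w_D(\eta)$ is
the total weight of the $D$-walks $(\omega^1,\omega^2)$ with loop-erasures
$(\eta^1,\eta^2)$ such that $\omega^2$ does not meet $\eta^1$ in $D$.

\begin{thm}[Fomin \cite{Fom01}] \label{fomin}
If $\{x,y\}$ and $\{a,b\}$ are disjoint, then
$$ K_D(x,a)K_D(y,b) - K_D(x,b)K_D(y,a)
= \sum_{\substack{\eta^1 : x \to a \\ \eta^2 : y \to b}} w_D(\eta)
- \sum_{\substack{\eta^1 : x \to b \\ \eta^2 : y \to a}} w_D(\eta), $$
where the sums are over pairs.
\end{thm}

No planarity is assumed here. Moreover, this is an identity of power series in
the step weights, so it remains true when these weights are multiplied by signs;
see also \cite{Law18}.

A \emph{loop} is a walk $\ell$ with $t \geq 1$ steps that ends at its first
vertex, called its root. We give it measure $\mu(\ell) = p(\ell)/t$. Expanding
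the logarithm of the determinant,
\begin{equation} \label{logdet}
-\log \tau(D) = \sum_{t \geq 1} \frac{\operatorname{tr} P_D^t}{t}
= \sum_{\ell \subset D} \mu(\ell).
\end{equation}

\subsection{Spanning trees}

The facts in this subsection can be found in \cite[Chapters 2 and 4]{LP16}. Let
$N$ be a finite connected network. The weight of a set of edges is the product
of their conductances, and $\tau(N)$ is the total weight of the spanning trees.
Under $\PP_N$, a spanning tree $T$ is chosen with probability proportional to
its weight. The trees containing a given forest have total weight equal to the
weight of the forest times $\tau$ of the network with that forest contracted.
The effective resistance satisfies
\begin{equation} \label{kirchhoff}
\Res_N(x,y) = \frac{\tau(N \text{ with $x$ and $y$ identified})}{\tau(N)},
\end{equation}
and identifying vertices cannot increase it (Rayleigh's principle).

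An event is \emph{decreasing} if it is preserved by removing edges from $T$. The
Feder--Mihail inequality \cite{FM92} says that a decreasing event which ignores
an edge $e$ is at least as likely given $e \in T$ as given $e \notin T$.
Applying it to an auxiliary edge between two vertices gives the form we need.

\begin{thm}[Feder, Mihail] \label{monotone}
Identifying vertices of $N$ cannot decrease the probability of a decreasing
event.
\end{thm}

For finite $D \subset \Lambda$, the wired network $N_D$ consists of the edges
that touch $D$, with conductances $p(x,y)$, and with all vertices outside $D$
identified to a root $o$. Edges keep their lattice labels under identifications.
By the matrix-tree theorem, $\tau(N_D) = \tau(D)$. The \emph{branch} of
$x \in D$ is its path to $o$ in $T$, regarded as a $D$-path. If $\eta$ is a pair
going from $x,y \in D$ to the complement of $D$, then contracting $\eta$ shows
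that the branches of $x$ and $y$ form $\eta$ with probability $w_D(\eta)$.

\section{Some results for signed random walks} \label{signed}

\subsection{Signs}

Choose once and for all a square root $\sqrt{x}$ of each $x \in \Lambda$, and
fix $z \in \Lambda$. If the segment $[x,y]$ avoids $z$, define
$q(x,y) \in \{\pm 1\}$ by requiring that $\sqrt{x-z}$, continued along the
segment, arrive at $q(x,y)\sqrt{y-z}$. Otherwise put $q(x,y) = 1$. Then $q$ is
symmetric. The sign of a walk or a pair is the product of the signs of its
steps. Replacing $p$ by $pq$ defines $K^q_D$, $\tau^q$ and $w^q_D$. Note that
$\abs{K^q_D} \leq K_D$.

A loop $\ell$ is \emph{odd} if $q(\ell) = -1$. If its curve avoids $z$, this
means that it has odd winding number around $z$. Comparing (\ref{logdet}) with
its signed version gives
\begin{equation} \label{signedweight}
w^q_D(\eta) = q(\eta) \, w_D(\eta)
\exp\big( -2\mu\{\text{odd loops in $D$ that meet $\eta$}\} \big).
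\end{equation}

Put $\Delta^q f(x) = f(x) - \sum_y p(x,y)q(x,y)f(y)$. Since $K^q_D$ inverts
$\Delta^q$ on $D$, we have Green's identity
\begin{equation} \label{green}
f(x) = \sum_{b \notin D} K^q_D(x,b) f(b)
+ \sum_{y \in D} K^q_D(x,y) \, \Delta^q f(y), \qquad x \in D.
\end{equation}
Suppose that $f$ is obtained from a two-valued harmonic function which changes
sign around $z$, by using at each $x$ the branch belonging to $\sqrt{x-z}$. Then
$q(x,y)f(y)$ is the continuation of $f$ from $x$ to $y$. In the Taylor expansion
of $\Delta^q f(x)$, the terms of odd order cancel because $p$ is symmetric. The
second order term is a multiple of the Laplacian and vanishes. Hence
\begin{equation} \label{taylor}
\abs{\Delta^q f(x)} \leq C \sup_{\abs{\zeta - x} \leq R} \abs{\nabla^4 f(\zeta)},
\qquad \abs{x-z} > 2R.
\end{equation}

In the rest of this section $z = 0$. The results carry over to other $z$ by
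translation.

\subsection{Decay of signed harmonic functions}

\begin{lemma} \label{decay}
Let $0 < \delta < 1/2$ and $1 \leq m \leq r \leq n$. Let $u$ be a real function
with $\abs{u} \leq 1$ on $B_n$. Suppose that at each $x \in B_n$, either
$\Delta^q u(x) = 0$, or $x \in B_m$ and $u(x) = 0$. Then
$\Phi(r) = \max_{B_r} \abs{u}$ is attained within distance $R$ of the circle of
radius $r$, and
$$ \Phi(r) \leq C_\delta (r/n)^{1/2-\delta}. $$
\end{lemma}

\begin{proof}
The function $\abs{u}$ is subharmonic for $S$ on $B_n$, which gives the first
assertion. Fix $\lambda$ with $\lambda^\delta > 2$. We claim that there is
$\rho = \rho_\delta$ such that
$$ \Phi(r) \leq \lambda^{-1/2+\delta} \, \Phi(\lambda r)
\qquad \text{whenever } \rho m \leq r \leq n/\lambda. $$
Iterating the claim proves the lemma for $r \geq \rho m$. The case
$m \leq r < \rho m$ then follows from the monotonicity of $\Phi$, with a larger
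constant.

If the claim fails, there are counterexamples $u_k, m_k, r_k$ with
$r_k/m_k \to \infty$, which we normalize so that $\Phi_k(\lambda r_k) = 1$. Lift
them to the double cover by setting
$$ v_k\big( \pm \sqrt{x}/\sqrt{r_k} \, \big) = \pm u_k(x). $$
On a disk in $\{m_k < \abs{x} < \lambda r_k\}$, changing signs to agree with a
continuous branch of the square root makes $u_k$ harmonic for $S$. So by (R2)
and the Arzel\`a--Ascoli theorem, a subsequence of $v_k$ converges locally
uniformly on $\{0 < \abs{\zeta} < \sqrt{\lambda}\}$ to an odd function $v$ with
$\abs{v} \leq 1$. Summation by parts against smooth test functions shows that
$v$ is harmonic in the local coordinate $\zeta^2$, and hence in $\zeta$.

The singularity at $0$ is removable, and $v(0) = 0$ because $v$ is odd. The
Schwarz lemma for harmonic functions gives
$\abs{v(\zeta)} \leq 2\abs{\zeta}/\sqrt{\lambda}$. By the first assertion,
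$\limsup \Phi_k(r_k) \leq 2\lambda^{-1/2} < \lambda^{-1/2+\delta}$ along the
subsequence. This is a contradiction.
\end{proof}

\subsection{The measure of the odd loops}

The loops with $t$ steps rooted at $x$ have total measure
$\PP^0\{S_t = 0\}/t \leq C/t^2$. After normalization they are distributed as
$x + \beta$, where $\beta$ is the walk from $0$ conditioned on $S_t = 0$. The
law of $\beta$ is invariant under time reversal. By (R1),
\begin{equation} \label{density}
\text{the first $\lceil 3t/4 \rceil$ steps of $\beta$ have density at most $C$
with respect to those of $S$.}
\end{equation}
Azuma's inequality therefore gives
$\PP\{\operatorname{diam} \beta \geq \lambda\sqrt{t}\} \leq Ce^{-c\lambda^2}$.
Also, the rescaled curve $\beta/\sqrt{t}$ converges in law to the Brownian
bridge. Indeed, (\ref{density}) and time reversal give tightness, and the local
central limit theorem gives the finite-dimensional distributions.

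\begin{lemma} \label{oddt}
The odd loops with $t$ steps have measure $(1+o(1))/(16t)$ as $t \to \infty$.
For all $t \geq 1$ and $\lambda>0$, those not contained in $B_{\lambda\sqrt{t}}$
have measure at most $Ce^{-c\lambda^2}/t$.
\end{lemma}

\begin{proof}
An odd loop passes through $0$ or winds around it. So $0$ is in its convex hull,
and its diameter is at least the modulus of each of its vertices. Thus
$$ \PP\{x+\beta \text{ is odd and not contained in } B_{\lambda\sqrt{t}}\}
\leq C \exp\big( -c \max\{\lambda^2, \abs{x}^2/t\} \big). $$
Summing over $x$ and multiplying by $C/t^2$ proves the second statement.

In the same way, $\PP\{x+\beta \text{ is odd}\} \leq Ce^{-c\abs{x}^2/t}$. If
$x/\sqrt{t} \to \zeta \neq 0$, this probability tends to the probability that
the Brownian bridge has odd winding number around $-\zeta$, since the bridge
almost surely avoids that point. Dominated convergence and (\ref{area}) give
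$$ \frac{\PP^0\{S_t = 0\}}{t} \sum_{x \in \Lambda} \PP\{x+\beta \text{ is odd}\}
\sim \frac{V}{2\pi t^2} \cdot \frac{t}{V} \cdot \frac{\pi}{8}
= \frac{1}{16t}. \qedhere $$
\end{proof}

\begin{cor} \label{odd}
\begin{enumerate}
\item If $M = n^{9/10}$, the odd loops in $B_n \setminus B_M$ have measure at
most $(\frac18+o(1))\log(n/M)$.
\item Fix $0<\delta<1/10$ and $c_0>0$. For all large $n$ and every walk $\eta$
from $B_{n^\delta}$ to the complement of $B_{c_0n}$, the odd loops in $B_{c_0n}$
that meet $\eta$ have measure at least $(\frac18 - \frac\delta2)\log n$.
\end{enumerate}
\end{cor}

\begin{proof}
\textit{Proof of (1):} Lengths $t \leq M^2/\log^2 n$ contribute $o(1)$, by Lemma
\ref{oddt} with $\lambda = \log n$. By (R1), the loops in $B_n$ with $t$ steps
have measure at most $Cn^2e^{-ct/n^2}/t$, so lengths $t \geq n^2\log^2 n$ also
contribute $o(1)$. Now sum $(1+o(1))/(16t)$ over the remaining lengths.

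\textit{Proof of (2):} Let $n^{4\delta} \leq t \leq n^{2-\delta}$. By Lemma
\ref{oddt}, the odd loops with $t$ steps in
$B_{\sqrt{t}\log t} \subset B_{c_0n}$ have measure $(1+o(1))/(16t)$. It suffices
to show that those which do not meet $\eta$ have measure $o(1/t)$, uniformly in
$\eta$. Summing over $t$ then gives $(\frac18 - \frac{5\delta}{16} + o(1))\log n$.

The curve of such a loop intersects the curve formed by the segment $[0,\eta_0]$
followed by $\eta$. So the loop has a vertex within distance
$n^\delta + 2R \leq Ct^{1/4}$ of a vertex of $\eta$. By time reversal, at the
cost of a factor $2$, we may assume that it visits such a vertex by time $t/2$.
It then avoids $\eta$ for the next $\lfloor t/4 \rfloor$ steps. Apply (R4) and
(R1) to the ball of radius $t^{1/3}$ around the first such vertex. For the
unconditioned walk, the event has probability at most
$$ C\big(t^{1/4}/t^{1/3}\big)^{1/2} + Ce^{-ct^{1/3}} \leq Ct^{-1/24}. $$
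By (\ref{density}) the same bound holds for the loop. There are at most
$Ct\log^2 t$ possible roots, each carrying measure at most $C/t^2$, so the total
is $o(1/t)$.
\end{proof}

\section{Some results for loop-erased random walks} \label{arms}

\subsection{Two crossings of an annulus}

Let $A = B_n \setminus B_M$. A \emph{crossing} is an $A$-walk from $B_M$ to the
complement of $B_n$. Define
$$ Z(M,n) = \sum_\eta w_A(\eta), $$
where the sum is over pairs both of whose paths are crossings.

\begin{prop} \label{annulus}
If $M = n^{9/10}$, then $Z(M,n) \leq n^{-3/40+o(1)}$.
\end{prop}

\begin{proof}
We use the signs with $z = 0$. Call a pair \emph{close} if $\eta^1 \cap A$ and
$\eta^2 \cap A$ are within distance $6R$ of each other. Let $Z'$ be the part of
$Z(M,n)$ that comes from close pairs, and put
$$ \kappa = \sum_{x \in B_M} \sum_{a \notin B_n} \abs{K^q_A(x,a)},
\qquad \Theta = \mu\{\text{odd loops in } A\}. $$
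We will prove that
\begin{equation} \label{three}
Z(M,n) \leq e^{2\Theta}(\kappa^2 + 2Z'), \qquad
\kappa^2 \leq n^{-1/10+o(1)}, \qquad Z' \leq Cn^{-1/10}.
\end{equation}
Since $e^{2\Theta} \leq n^{1/40+o(1)}$ by Corollary \ref{odd}, this is enough.

\medskip
\noindent\textit{The first inequality.}
Let $\epsilon(x,y) \in \{-1,0,1\}$ be the sign of
$\Im(\sqrt{x}\,\overline{\sqrt{y}})$, which is antisymmetric. Consider a pair
that is not close, with $\eta^1 : x \to a$ and $\eta^2 : y \to b$. Extend both
curves radially to the circles of radii $M-2R$ and $n+2R$. Every point of an
extended curve is within $3R$ of one of its vertices in $A$, so the two curves
are disjoint. Their lifts to the universal cover of the annulus, a strip, are
disjoint as well, and so they have the same order on both sides of the strip.
Hence, if $\theta_1$ and $\theta_2$ are continuous arguments along the curves,
$\theta_1 - \theta_2$ starts and ends in the same interval
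$(2\pi k, 2\pi(k+1))$. Thus $\sin\frac12(\theta_1-\theta_2)$ has the same nonzero
sign at both ends. By the definition of $q$, this says that
$$ \epsilon(x,y) \, \epsilon(a,b) \, q(\eta) = 1. $$

Now multiply the signed version of Theorem \ref{fomin} by
$\frac12\epsilon(x,y)\epsilon(a,b)$ and sum over $x,y \in B_M$ and
$a,b \notin B_n$. By antisymmetry,
$$ \sum_{x,y,a,b} \epsilon(x,y)\epsilon(a,b) K^q_A(x,a)K^q_A(y,b)
= \sum_\eta \epsilon(x,y)\epsilon(a,b) \, w^q_A(\eta), $$
where on the right $x,y,a,b$ are the endpoints of $\eta$. The left side is at
most $\kappa^2$. On the right, each pair that is not close contributes
$\abs{w^q_A(\eta)}$. By (\ref{signedweight}),
$e^{-2\Theta}w_A \leq \abs{w^q_A} \leq w_A$. Therefore
$\sum_\eta \abs{w^q_A(\eta)} \leq \kappa^2 + 2Z'$, and the first inequality
follows.

\medskip
\noindent\textit{The bound on $\kappa$.}
There are $O(M)$ edges leaving $B_M$. After any one of them, by (R3), the walk
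leaves $B_{2M}$ before returning to $B_M$ with probability $O(1/M)$. So the
crossings of $B_{2M} \setminus B_M$ have total weight at most $C$, and hence so
do the crossings of $A$. Splitting a crossing at its first exit from $B_{2M}$,
we get
$$ \kappa \leq C \max_{y \in A \cap B_{3M}} \sum_{a \notin B_n} \abs{K^q_A(y,a)}. $$
For fixed $y$, the last sum equals $u(y)$, where $\Delta^q u = 0$ on $A$,
$u = 0$ on $B_M$, and $u(a)$ is the sign of $K^q_A(y,a)$ for $a \notin B_n$. As
$\abs{u} \leq 1$, Lemma \ref{decay} gives
$\kappa \leq C_\delta(M/n)^{1/2-\delta}$ for every $\delta \in (0,1/2)$.

\medskip
\noindent\textit{The bound on $Z'$.}
The quantity $Z'$ is at most the weight of the crossings $(\omega^1,\omega^2)$
such that $\omega^2$ avoids the loop-erasure $\eta^1$ of $\omega^1$ in $A$, but
visits some $y \in A$ within $6R$ of $\eta^1 \cap A$. Let $s = n^{1/5}$, and let
$h$ be as in (R3).

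Suppose first that $\abs{y} < M+s$ or $\abs{y} > n-s$. By the symmetry of $p$,
the crossings that visit $y$ have weight at most $(1-h(y))h(y) \leq Cs/M$. The
same bound holds for each of the boundedly many points of $A$ within $6R$ of
$y$, one of which is visited by $\omega^1$. There are at most $Cns$ choices of
$y$, so this case contributes at most $Cns(s/M)^2 = Cn^{-1/5}$.

Otherwise, fix $\eta^1$, and stop $\omega^2$ at its first vertex $y$ that is
within $6R$ of $\eta^1 \cap A$ and satisfies $M+s \leq \abs{y} \leq n-s$. From
there it must leave $B(y,s/4)$ without meeting $\eta^1$, and then exit $A$ on the
outside. By (R4), and by (R2) applied to $h$ on $B(y,s)$, this has probability at
most $Cs^{-1/2}h(y)$. Since $h(y)$ is the weight of all ways to complete the
crossing, these $\omega^2$ have weight at most $Cs^{-1/2}$ times the total
weight of the crossings. Summing over $\omega^1$ gives at most
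$Cs^{-1/2} = Cn^{-1/10}$. This proves (\ref{three}).
\end{proof}

\subsection{Passing from one scale to the next}

For $n \geq 2R$, let $E(n)$ be the probability that some two vertices of
$B_{2R}$ are not joined by a path inside $B_n$ in the spanning tree of
$N_{B_n}$. This is a decreasing event. To compare different scales, we need a
neighborhood of $B_m$ in which all resistances are small.

\begin{lemma} \label{resistance}
For large $m$ there is a connected subgraph $H$ of the lattice, with vertices in
$B_{2m}$, that contains every edge touching $B_m$ and satisfies
$\Res_H(x,y) \leq C\log m$ for all its vertices $x,y$.
\end{lemma}

\begin{proof}
Let $H$ be induced by the vertices within graph distance $L$ of $B_m$, where $L$
is a large constant. It suffices to treat $x,y \in B_m$. Choose $\zeta$
uniformly in the disk of radius $m$, and approximate the segments $[x,\zeta]$
and $[\zeta,y]$ by a sequence of points of $B_m$ with bounded gaps. If $L$ is
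large enough, the gaps can be filled in $H$. This gives a self-avoiding path in
$H$ from $x$ to $y$ that stays within distance $C$ of the two segments. An edge
at distance $r$ from $\{x,y\}$ is used with probability at most $C/(1+r)$,
because $\zeta$ must then lie in one of two sectors of angle at most $C/(1+r)$.
Averaging over $\zeta$ gives a unit flow of energy at most $C\log m$, and
Thomson's principle applies.
\end{proof}

\begin{prop} \label{recursion}
If $M$ is large and $n \geq 2M$, then
$$ E(n) \leq C(\log n)^2 \, Z(M,n) \, E(M/2). $$
\end{prop}

\begin{proof}
Let $m = M/2$, take $H$ from Lemma \ref{resistance}, and let $N = N_{B_n}$.
Write $\xi$ for the set of edges of $T$ that are not in $H$. Let $\mathcal{B}$
be the event that $\xi$ contains two paths from $H$ to $o$ with different last
edges.

Suppose that two vertices of $B_{2R}$ are not joined in $T$ inside $B_n$. Then
$\mathcal{B}$ occurs, as one sees by following their branches from the last
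visits to $H$. Also, the two vertices are not joined inside $B_m$. Given $\xi$,
the rest of $T$ is the random spanning tree of $H$ with certain vertices outside
$B_m$ identified. Identifying all the vertices outside $B_m$ produces $N_{B_m}$,
so Theorem \ref{monotone} gives
$$ E(n) \leq E(m) \, \PP_N(\mathcal{B}). $$
It remains to prove that $\PP_N(\mathcal{B}) \leq C(\log n)^2 Z(M,n)$.

Form a network $N'$ by splitting $o$ into two vertices $o_1$ and $o_2$, and
attaching each edge at $o$ to one of them. Let $\mathcal{B}'$ be the event that
$\xi$, viewed in $N'$, joins $H$ to both $o_1$ and $o_2$. If the attachments are
made by fair coin tosses, a tree in $\mathcal{B}$ belongs to $\mathcal{B}'$ with
probability at least $1/2$. So we can fix them in such a way that
$\PP_N(\mathcal{B}) \leq 2\PP_N(\mathcal{B}')$. We may assume that this is
positive, and then $N'$ is connected.

Fix a value of $\xi$ for which $\mathcal{B}'$ holds. In $N'$ it is a forest,
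each of its components meets $H$, and $o_1$ and $o_2$ lie in different
components. Let $H'$ be $H$ with the vertices of each component identified, so
that $o_1$ and $o_2$ label distinct vertices of $H'$. The spanning trees of $N'$
that agree with $\xi$ outside $H$ have total weight $p(\xi)\tau(H')$. By
(\ref{kirchhoff}), the corresponding weight for $N$ is
$$ p(\xi) \, \tau(H') \, \Res_{H'}(o_1,o_2) \leq C\log n \cdot p(\xi) \, \tau(H'). $$
Each of these trees of $N'$ belongs to the decreasing event $\mathcal{C}$ that
$T$ has no path from $o_1$ to $o_2$ avoiding $B_M$. Summing over $\xi$,
$$ \PP_N(\mathcal{B}') \leq C\log n \cdot \frac{\tau(N')}{\tau(N)} \,
\PP_{N'}(\mathcal{C}). $$

Now identify all of $B_M$ to one vertex, and call the resulting networks
$\bar N$ and $\bar N'$. The ratio $\tau(N')/\tau(N)$ equals
$1/\Res_{N'}(o_1,o_2)$, so it can only increase. By Theorem \ref{monotone}, the
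same is true of the probability of $\mathcal{C}$. In a tree of $\bar N'$
belonging to $\mathcal{C}$, the path from $o_1$ to $o_2$ consists of a pair
$\eta$ of crossings of $A = B_n \setminus B_M$. The trees containing this path
have total weight $p(\eta)\tau(A \setminus \eta) = \tau(A)w_A(\eta)$. Hence
$$ \frac{\tau(N')}{\tau(N)} \, \PP_{N'}(\mathcal{C})
\leq \frac{\tau(\bar N') \, \PP_{\bar N'}(\mathcal{C})}{\tau(\bar N)}
\leq \frac{\tau(A)}{\tau(\bar N)} \, Z(M,n). $$
Finally, by (\ref{kirchhoff}) and (R1),
$$ \frac{\tau(A)}{\tau(\bar N)} = \Res_{\bar N}(B_M,o) \leq \Res_N(0,o)
= K_{B_n}(0,0) \leq C\log n. \qedhere $$
\end{proof}

\begin{cor} \label{escape}
$E(n) \leq n^{-3/4+o(1)}$.
\end{cor}

\begin{proof}
Let $\gamma = \limsup \log E(n)/\log n \leq 0$. Propositions \ref{annulus} and
\ref{recursion} give $\gamma \leq -\frac{3}{40} + \frac{9}{10}\gamma$, and so
$\gamma \leq -\frac34$.
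\end{proof}

\section{The growth exponent} \label{final}

\subsection{The probability of using an edge}

Write $U = U_n$. For $x,y \in U \setminus \{0\}$, let $W(x,y)$ be the sum of
$w_U(\eta)$ over the pairs with $\eta^1$ starting at $x$ and $\eta^2$ at $y$, in
which one path ends at $0$ and the other outside $U$. In the spanning tree of
$N_{U \setminus \{0\}}$, color a vertex red if its branch ends at $0$, and blue
otherwise.

\begin{lemma} \label{edge}
Let $x,y \in U \setminus \{0\}$. If $\{x,y\}$ is an edge, the LERW uses it with
probability $p(x,y)W(x,y)$. In all cases,
$$ W(x,y) = K_U(0,0) \, \PP\{x \text{ and } y \text{ have different colors}\}. $$
In particular, $W$ satisfies the triangle inequality.
\end{lemma}

\begin{proof}
Take a $U$-path from $0$ to the complement of $U$ that uses $\{x,y\}$, delete
this edge, and reverse the initial piece. This is a bijection onto the pairs
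counted by $W(x,y)$, and it divides $w_U$ by $p(x,y)$. Each such pair contains
$0$, so
$$ w_U(\eta) = \frac{\tau(U \setminus \{0\})}{\tau(U)} \, w_{U \setminus \{0\}}(\eta)
= K_U(0,0) \, w_{U \setminus \{0\}}(\eta). $$
The last factor is the probability that the branches of $x$ and $y$ form $\eta$.
\end{proof}

\subsection{A lower bound for two arms}

\begin{prop} \label{lower}
Fix $0<\delta<1/10$ and let $m = n^\delta$. For all large $n$ and every
$z \in U_{n/2} \setminus U_{n/4}$, there are $x,y \in B(z,m)$ with
$W(x,y) \geq cn^{-3/4-\delta}$.
\end{prop}

\begin{proof}
We use the signs around $z$. Choose $c_0>0$, independent of $n$ and $z$, with
$B(z,2c_0n) \subset U \setminus \{0\}$. Let $f(x) = \sqrt{x-z}$, and define on
$U$
$$ u(x) = K^q_U(x,0), \qquad v(x) = \sum_{b \notin U} K^q_U(x,b)f(b). $$
We will find $x$ and $y$ for which $u(x)v(y) - u(y)v(x)$ is not too small.

By (\ref{taylor}), $\abs{\Delta^q f(x)} \leq C(1+\abs{x-z})^{-7/2}$, which is
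summable. So (\ref{green}) and (R1) give
\begin{equation} \label{vf}
v = f + O(\log n) \quad \text{on } U.
\end{equation}
The function $u$ is real, $\abs{u} \leq C\log n$, and $\Delta^q u = 0$ on
$B(z,c_0n)$. Lemma \ref{decay}, applied with $\delta/2$, gives
\begin{equation} \label{uupper}
\abs{u(x)} \leq C_\delta \, n^{\delta-1/2}(1+\abs{x-z})^{1/2}, \qquad x \in U.
\end{equation}
(Outside $B(z,c_0n)$ this already follows from $\abs{u} \leq C\log n$.)

To bound $u$ from below, we use a test function with a singularity at $z$. Let
$\psi$ map $\Omega$ conformally onto the unit disk with $\psi(0) = 0$. As
$\partial\Omega$ is analytic, $\psi$ extends conformally to a slightly larger
ellipse. Put $\alpha = \psi(z/n)$, so that $c \leq \abs{\alpha} \leq 1-c$, and let
$$ \phi(x) = \frac{\psi(x/n)-\alpha}{1-\bar\alpha\psi(x/n)}
= \frac{x-z}{n} \, F(x/n). $$
On a fixed ellipse containing $\overline\Omega$, the function $F$ is
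holomorphic, and $F$ and $1/F$ are bounded uniformly in $z$ and $n$. Define
$\phi^{1/2}(x) = n^{-1/2}f(x)F(x/n)^{1/2}$ using a holomorphic square root of
$F$. Set $g(z) = 0$ and, away from $z$,
$$ g = \phi^{-1/2} - \overline{\phi^{1/2}} = (1-\abs{\phi}) \, \phi^{-1/2}. $$
Then $\abs{g(0)} \geq c$, and $\abs{g} \leq C/n$ within distance $R$ of
$n\partial\Omega$. By (\ref{taylor}) and Cauchy's estimates,
$\abs{\Delta^q g(x)} \leq Cn^{1/2}(1+\abs{x-z})^{-9/2}$ on $U$; for
$\abs{x-z} \leq 2R$ this holds simply because $\abs{g} \leq Cn^{1/2}$ on the
lattice. Since $K^q_U$ is symmetric, Green's identity (\ref{green}) for $g$ at
$0$ yields
$$ c \leq \frac{C}{n} + Cn^{1/2} \sum_{x \in U} \abs{u(x)} (1+\abs{x-z})^{-9/2}. $$
By (\ref{uupper}), the points outside $B(z,m)$ contribute at most
$C_\delta n^\delta m^{-2} = o(1)$ to the right side. Therefore
$$ \max_{B(z,m)} \abs{u} \geq cn^{-1/2}. $$

By Lemma \ref{decay}, this maximum is attained at a point $x$ with
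$\abs{x-z} \geq m-R$. Let $y = 2z-x$. Then $f(y) = \pm i f(x)$ and
$\abs{u(y)} \leq \abs{u(x)}$. Using (\ref{vf}) and the fact that $u$ is real,
$$ \abs{u(x)v(y) - u(y)v(x)} \geq \abs{u(x)} \big( \abs{f(x)} - C\log n \big)
\geq cn^{-1/2}. $$

On the other hand, apply the signed version of Theorem \ref{fomin} with $a = 0$,
multiply by $f(b)$, and sum over $b \notin U$. This expresses
$u(x)v(y) - u(y)v(x)$ as a sum of terms $\pm f(b)w^q_U(\eta)$ over the pairs
counted by $W(x,y)$, with $\abs{f(b)} \leq Cn^{1/2}$. Each of these pairs
contains a path from $B(z,m)$ to the complement of $U$. So
$\abs{w^q_U(\eta)} \leq n^{-1/4+\delta}w_U(\eta)$, by (\ref{signedweight}) and
part (2) of Corollary \ref{odd}. Altogether,
$$ cn^{-1/2} \leq Cn^{1/2} \, n^{-1/4+\delta} \, W(x,y). \qedhere $$
\end{proof}

\subsection{Summing over the edges}

\begin{proof}[Proof of Theorem \ref{growth}]
Fix $0<\delta<1/10$. We begin with the upper bound. For $x \in U$, let $r(x)$ be
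the distance from $x$ to $\{0\} \cup (\Lambda \setminus U)$. Suppose that
$r(x) \geq 2R$ and that $\{x,y\}$ is an edge. If $x$ and $y$ have different
colors, then the tree does not join them inside $B(x,r(x))$. Identifying all
vertices outside this ball and applying Theorem \ref{monotone}, we see that this
has probability at most $E(r(x))$. By Lemma \ref{edge}, (R1) and Corollary
\ref{escape}, the LERW uses $\{x,y\}$ with probability at most
$$ C_\delta \log n \cdot (1+r(x))^{-3/4+\delta}. $$
For $r(x)<2R$ the same bound is trivial. For each $k \geq 0$, at most $Cn$ points
of $U$ have $k \leq r(x) < k+1$. Hence
$$ \Gr(n) \leq C_\delta \, n\log n \sum_{0 \leq k \leq Cn} (1+k)^{-3/4+\delta}
\leq C_\delta \, n^{5/4+\delta}\log n. $$

For the lower bound, let $z \in U_{n/2} \setminus U_{n/4}$ and take $x,y$ from
Proposition \ref{lower}. Join them by a self-avoiding path in $B(z,Cn^\delta)$.
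By Lemma \ref{edge} and the triangle inequality for $W$, the expected number of
edges of this path used by the LERW is at least
$cW(x,y) \geq cn^{-3/4-\delta}$. There are at least $cn^2$ choices of $z$, and
each edge is counted for at most $Cn^{2\delta}$ of them. Thus, for large $n$,
$$ \Gr(n) \geq cn^{5/4-3\delta}. $$
Letting $\delta \to 0$ in the two bounds completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABNW99} M. Aizenman, A. Burchard, C. M. Newman and D. B. Wilson.
Scaling limits for minimal and random spanning trees in two dimensions.
\emph{Random Structures Algorithms} 15 (1999), 319--367.

\bibitem{AO19} J. Arista and N. O'Connell. Loop-erased walks and random
matrices. \emph{J. Stat. Phys.} 177 (2019), 528--567.

\bibitem{BLV16} C. Bene\v{s}, G. F. Lawler and F. Viklund. Scaling limit of the
loop-erased random walk Green's function. \emph{Probab. Theory Related Fields}
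166 (2016), 271--319.

\bibitem{BLLP25} N. Berestycki, M. Lis, M. Liu and E. Peltola. Uniform spanning
trees and random matrix statistics. arXiv:2512.20540 (2025).

\bibitem{FM92} T. Feder and M. Mihail. Balanced matroids. \emph{Proc. 24th ACM
Symposium on Theory of Computing} (1992), 26--38.

\bibitem{Fom01} S. Fomin. Loop-erased walks and total positivity. \emph{Trans.
Amer. Math. Soc.} 353 (2001), 3563--3583.

\bibitem{GT06} C. Garban and J. A. Trujillo Ferreras. The expected area of the
filled planar Brownian loop is $\pi/5$. \emph{Comm. Math. Phys.} 264 (2006),
797--810.

\bibitem{Ken00} R. Kenyon. The asymptotic determinant of the discrete Laplacian.
\emph{Acta Math.} 185 (2000), 239--286.

\bibitem{KW15} R. Kenyon and D. B. Wilson. Spanning trees of graphs on surfaces
and the intensity of loop-erased random walk on planar graphs. \emph{J. Amer.
Math. Soc.} 28 (2015), 985--1030.

\bibitem{Kes87} H. Kesten. Hitting probabilities of random walks on
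$\Integers^d$. \emph{Stochastic Process. Appl.} 25 (1987), 165--184.

\bibitem{Law80} G. F. Lawler. A self-avoiding random walk. \emph{Duke Math. J.}
47 (1980), 655--693.

\bibitem{Law14} G. F. Lawler. The probability that planar loop-erased random
walk uses a given edge. \emph{Electron. Commun. Probab.} 19 (2014), no. 51.

\bibitem{Law18} G. F. Lawler. Topics in loop measures and the loop-erased walk.
\emph{Probab. Surv.} 15 (2018), 28--101.

\bibitem{LL04} G. F. Lawler and V. Limic. The Beurling estimate for a class of
random walks. \emph{Electron. J. Probab.} 9 (2004), 846--861.

\bibitem{LL10} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern
Introduction}. Cambridge University Press, 2010.

\bibitem{LSW01} G. F. Lawler, O. Schramm and W. Werner. Values of Brownian
intersection exponents II: Plane exponents. \emph{Acta Math.} 187 (2001),
275--308.

\bibitem{LSW04} G. F. Lawler, O. Schramm and W. Werner. Conformal invariance of
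planar loop-erased random walks and uniform spanning trees. \emph{Ann. Probab.}
32 (2004), 939--995.

\bibitem{LP16} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}.
Cambridge University Press, 2016.

\bibitem{Mas09} R. Masson. The growth exponent for planar loop-erased random
walk. \emph{Electron. J. Probab.} 14 (2009), 1012--1073.

\bibitem{Wil96} D. B. Wilson. Generating random spanning trees more quickly than
the cover time. \emph{Proc. 28th ACM Symposium on Theory of Computing} (1996),
296--303.

\bibitem{Yor80} M. Yor. Loi de l'indice du lacet brownien, et distribution de
Hartman--Watson. \emph{Z. Wahrsch. Verw. Gebiete} 53 (1980), 71--95.

\end{thebibliography}

\end{document}
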